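# Weakly normal dynamical systems in general position.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak normality equations for the force field of a Newtonian dynamical system on an $n$-dimensional Riemannian manifold are considered. For $n\ge 3$ they are solved locally under the assumption that the dependence of the force on velocity is in general position. Such solutions exist only for conformally flat metrics. They are determined by one arbitrary function of $n$ variables and $n+3$ constants, and are found by integrating ordinary differential equations. For $n=2$ the same construction gives systems accepting the normal shift on an arbitrary surface, closed surfaces included.

## 1. Introduction.

The Bonnet transformation moves the points of a surface by equal distances along its normals, and the new surface is orthogonal to the same lines. Boldin and Sharipov [1] replaced these lines by the trajectories of a Newtonian system
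$$\dot x=\mathbf v,\qquad \nabla_t\mathbf v=\mathbf F(x,\mathbf v).\tag{1.1}$$
For the plane they derived two equations for $\mathbf F$ which guarantee that orthogonality is preserved, and gave the first examples. In [2] and [3] these equations were extended to $\mathbb R^n$ and to Riemannian manifolds, where they are called the *weak normality equations*. We recall what is known about them.

1. For $n=2$ they are the criterion for the normal shift of curves with arbitrarily prescribed initial speed at one point. For $n\ge3$ the normal shift of hypersurfaces requires additional equations (Theorems 1.1 and 1.2 in [6]).
2. For $n\ge3$ the weak and additional equations together were solved by Sharipov [4]. With $v=|\mathbf v|$ and $\mathbf N=\mathbf v/v$, the local general solution is
$$\mathbf F=\frac{h(w)\,\mathbf N-2(\operatorname{grad}w\,|\,\mathbf N)\,\mathbf v+v\operatorname{grad}w}{\partial w/\partial v},\qquad w=w(x,v).\tag{1.2}$$
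3. In every dimension the weak equations alone are the criterion for the normal blow-up of points: the trajectories leaving a point with equal speeds are orthogonal to the fronts they form [5].
4. The weak equations have solutions other than (1.2). Boldin [7] constructed such solutions in the plane. Sharipov [6] constructed spatially homogeneous, axially symmetric ones in $\mathbb R^n$, depending on two functions of one variable.

We know of no description of the solutions of the weak equations that goes beyond such special families.

For the fields (1.2) the function $A=(\mathbf F\,|\,\mathbf N)$ is affine on each sphere $|\mathbf v|=\mathrm{const}$ of each tangent space. In this paper we treat the opposite case. For a conformally flat metric we show that **any** function on one tangent space extends to a solution $A$, by an explicit construction with $n+3$ free constants (Theorems 1 and 2). The main result, Theorem 3, says that for $n\ge3$ there are no other solutions in general position, on any Riemannian manifold. For $n=2$ we do not claim that the construction gives all solutions. It does give systems not of the form (1.2) on every closed surface (Theorem 4).

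Our tools are classical: the light cone model of Möbius geometry, its curved version, the tractor connection [8], and the method of characteristics. The identities (4.10) and $\lambda s=s\lambda$ below are analogues of the curvature conditions in the projective metrizability problem [9]. The use of a conformal metric as a section of the light cone in Section 7 is close to Epstein's construction [10].

## 2. The weak normality condition and the light cone.

All objects are smooth. The force is defined on an open set $U\subset TM$ on which $\mathbf v\ne0$. We write $(\cdot\,|\,\cdot)$ for the metric $g$, $\Phi$ for the vector field (1.1) on $U$, and a dot for the derivative along $\Phi$. Put
$$\omega^0=(\mathbf N\,|\,dx)/v.\tag{2.1}$$

**Definition 1.** The field $\mathbf F$ is called *weakly normal* if $L_\Phi^2\omega^0$ is a linear combination of $\omega^0$ and $L_\Phi\omega^0$.

If $\boldsymbol\tau$ is a variation vector of a trajectory and $\tilde{\boldsymbol\tau}$ is its lift to $TM$, then $(\mathbf v\,|\,\boldsymbol\tau)=v^2\omega^0(\tilde{\boldsymbol\tau})$. So Definition 1 says that all functions $(\mathbf v\,|\,\boldsymbol\tau)$ on a trajectory satisfy one linear homogeneous equation of second order. By Theorems 4.1 and 4.2 of [5], this is equivalent to the weak normality equations and to the normal blow-up of points.

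The first of these equations reads $\mathbf F=A\mathbf N-\operatorname{grad}_SA$, where the gradient is taken on the unit sphere of directions. Thus $A$ determines $\mathbf F$. In the plane with coordinates $x,y$ and $\mathbf N=(\cos\theta,\sin\theta)$, the remaining equation is ([7], Chapter III)
$$(A_{\theta x}-A_y)\cos\theta+(A_x+A_{\theta y})\sin\theta=\frac{A_\theta(A+A_{\theta\theta})}{v^2}+\frac{A_\theta A_v-AA_{\theta v}}{v}.\tag{2.2}$$

Let $\mathbb R^{n+1,1}$ be Minkowski space with scalar product $\langle\cdot,\cdot\rangle$.

**Definition 2.** A *cone immersion* is an isometric immersion $X:M\to\mathbb R^{n+1,1}$ with $\langle X,X\rangle=0$. For $\eta\in\mathbb R^{n+1,1}$ we put $\hat\eta(x)=\langle\eta,X(x)\rangle$.

Cone immersions exist locally for every conformally flat metric, in particular on every surface. For $g=e^{2\varphi}|dx|^2$ one takes $X=e^\varphi(1,x,-|x|^2/2)$, the first and last basis vectors being null with product $1$. For $n\ge3$ they are locally unique up to Lorentz transformations. In Euclidean space
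$$\hat\eta=c_2|x|^2+(\mathbf c_1\,|\,x)+c_0,\qquad \langle\eta,\eta\rangle=|\mathbf c_1|^2-4c_0c_2.$$
Unit spacelike vectors $\sigma$ correspond to oriented spheres and hyperplanes $\hat\sigma=0$.

For an arbitrary metric with $n\ge3$ we use the following facts from [8]. There is a bundle $\mathcal T$ over $M$ with a metric of signature $(n+1,1)$, a metric connection $\nabla$ and a null section $X$, with these properties.

1. The map $Z=\nabla X:TM\to\mathcal T$ is isometric. Hence $X^\perp=\mathbb RX\oplus Z(TM)$. We denote by $Y$ the null section orthogonal to $Z(TM)$ with $\langle X,Y\rangle=1$.
2. The curvature $\mathcal K$ annihilates $X$. Up to sign, $\langle\mathcal KZ\mathbf b,Z\mathbf c\rangle$ is the Weyl tensor $W$ and $\langle\mathcal KY,Z\mathbf b\rangle$ is the Cotton tensor.
3. The metric is conformally flat if and only if $\mathcal K=0$. For $n\ge4$ this is equivalent to $W=0$.

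When $\mathcal K=0$, a parallel trivialization turns $X$ into a cone immersion. For any cone immersion we define $Z=dX$ and $Y$ in the same way.

## 3. Force fields associated with Legendre submanifolds.

Let $n\ge2$ and let $X$ be a cone immersion. Consider
$$\mathcal P=\{(\sigma,\eta)\in\mathbb R^{n+1,1}\times\mathbb R^{n+1,1}:\ \langle\sigma,\sigma\rangle=1\},\qquad\vartheta=\langle\sigma,d\eta\rangle,\qquad f=\langle\sigma,\eta\rangle.$$
Since $\vartheta=df-\langle\eta,d\sigma\rangle$, this is the contact manifold of 1-jets of functions $f(\sigma)$ on the space of spheres. Its Legendre submanifolds have dimension $n+1$. Fix a vector $\zeta$ and put
$$H=\langle\eta,\eta\rangle-2\langle\zeta,\sigma\rangle.\tag{3.1}$$
The condition $H=c$ is the eikonal equation $\langle df,df\rangle+f^2=2\langle\zeta,\sigma\rangle+c$. Its characteristic field $K$ is
$$\dot\sigma=f\sigma-\eta,\qquad\dot\eta=\langle\zeta,\sigma\rangle\sigma-\zeta.\tag{3.2}$$
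Direct substitution gives
$$\vartheta(K)=0,\qquad KH=0,\qquad i_Kd\vartheta=f\vartheta-\tfrac12dH.\tag{3.3}$$
The tangent spaces of a Legendre submanifold are Lagrangian in $\ker\vartheta$. Hence $K$ is tangent to it if and only if $H$ is locally constant on it.

Let $\mathcal L$ be an immersed Legendre submanifold on which $H=c$. The set
$$\mathcal N=\{(\sigma,\eta,x)\in\mathcal L\times M:\ \hat\sigma(x)=0,\ \hat\eta(x)>0\}$$
is a manifold of dimension $2n$, since $\hat\sigma(x)=0$ implies $\sigma=Z(\operatorname{grad}\hat\sigma)+kX$ and $|\operatorname{grad}\hat\sigma|=1$. We map $\mathcal N$ to $TM$ by
$$\mathbf N=\operatorname{grad}\hat\sigma(x),\qquad v=\hat\eta(x).\tag{3.4}$$
Suppose this map has a smooth section over $U$. The dimensions are equal, so the section identifies $U$ with an open part of $\mathcal N$.

Define $\Phi$ on $\mathcal N$ by (3.2) and $\dot x=\mathbf v$. It is tangent to $\mathcal N$, because the derivative of $\hat\sigma(x)$ is $-v+v=0$. From (3.2) we get
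$$\dot v=(\operatorname{grad}\hat\eta\,|\,\mathbf v)-\hat\zeta.$$
The second fundamental form of $X$ is orthogonal to $Z(TM)$, and its product with $X$ is $-g$. Therefore the Hessian of $\hat\sigma$ at $x$ is $-kg$, and $\nabla_t\mathbf N=-\operatorname{grad}\hat\eta$ modulo $\mathbf N$. Thus $\Phi$ is the system (1.1) with the force
$$\mathbf F=2(\operatorname{grad}\hat\eta\,|\,\mathbf N)\,\mathbf v-v\operatorname{grad}\hat\eta-\hat\zeta\,\mathbf N.\tag{3.5}$$
Here the gradient is taken with $\eta$ fixed, and $\eta=\eta(x,\mathbf v)$ is substituted afterwards.

To check weak normality, put $\xi=X/v$. Then $\langle\sigma,\xi\rangle=0$, $\langle\eta,\xi\rangle=1$ and $\dot\xi=\sigma-\alpha\xi$ for some function $\alpha$. Differentiating $\langle\eta,\xi\rangle=1$ we find
$$\alpha=f-\langle\zeta,\xi\rangle.$$
The form (2.1) equals $\langle\sigma,d\xi\rangle$. Let $\omega^*=\langle\eta,d\xi\rangle$. Then
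$$\begin{aligned}L_\Phi\omega^0&=(f-\alpha)\,\omega^0-\omega^*,\\ L_\Phi\omega^*&=\langle\zeta,\sigma\rangle\,\omega^0-\alpha\,\omega^*+\langle\eta,d\sigma\rangle-\langle\zeta,d\xi\rangle-d\alpha.\end{aligned}$$
On $\mathcal L$ we have $df=\langle\eta,d\sigma\rangle$, so the last three terms cancel. The span of $\omega^0$ and $\omega^*$ is therefore invariant under $\Phi$. This proves the following theorem.

**Theorem 1.** *Let $n\ge2$ and let $\mathcal L$ be a Legendre submanifold on which $H=c$. Let $(\sigma,\eta):U\to\mathcal L$ be a smooth solution of $\hat\sigma(x)=0$ and (3.4). Then the field (3.5) is weakly normal.*

Now we prescribe $A=A_0$ on an open set $U_0\subset T_{x_0}M\setminus\{0\}$. Over $x_0$ the equations $\hat\sigma=0$ and (3.4) mean that
$$\sigma=Z(\mathbf N)+kX,\qquad\eta=vY+Z(\mathbf p)+mX.$$
By (3.5), $A=A_0$ is equivalent to $(\mathbf p\,|\,\mathbf N)=a_0$, where $a_0=(A_0+\hat\zeta(x_0))/v$. Then $\vartheta=da_0-(\mathbf p\,|\,d\mathbf N)+k\,dv$. So the conditions $\vartheta=0$ and $H=c$ on $U_0$ have exactly one solution:
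$$\mathbf p=a_0\mathbf N+\operatorname{grad}_Sa_0,\qquad k=-\frac{\partial a_0}{\partial v},\qquad m=\frac{c+2\langle\zeta,\sigma\rangle-|\mathbf p|^2}{2v}.\tag{3.6}$$

These formulas embed $U_0$ in the hypersurface $\hat\sigma(x_0)=0$ of $\mathcal P$. The field $K$ is transversal to this hypersurface along $U_0$, since $K\hat\sigma(x_0)=-v$. Moving $U_0$ along $K$ for a short time $t$, we get an immersed submanifold $\mathcal L$ of dimension $n+1$. By (3.3), on $\mathcal L$ we have $H=c$ and $L_K\vartheta=f\vartheta$, hence $\vartheta=0$. Every Legendre submanifold of $H=c$ containing $U_0$ is tangent to $K$, and so coincides with $\mathcal L$ near $U_0$.

For $x$ near $x_0$ the equation $\hat\sigma(x)=0$ determines $t$. So $x$ and the initial point $\mathbf u\in U_0$ are coordinates on $\mathcal N$. In these coordinates the map (3.4) preserves $x$, and $\mathbf v=\mathbf u$ when $x=x_0$. By the inverse function theorem it is a diffeomorphism onto a neighborhood of $U_0$. We obtain the next theorem.

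**Theorem 2.** *Let $n\ge2$. For any smooth function $A_0$ on $U_0$, any vector $\zeta$ and any number $c$, there is a field (3.5) with these $\zeta$ and $c$, defined near $U_0$ in $TM$, such that $A|_{U_0}=A_0$. Its germ along $U_0$ is unique. It is given by (3.6), (3.2) and (3.4).*

## 4. Differential consequences of the weak normality condition.

Let now $n\ge3$, let $g$ be arbitrary, and let $\mathbf F$ be weakly normal. We pull $\mathcal T$ back to $U$ and put
$$\xi=X/v,\qquad e_0=\dot\xi=Z(\mathbf N)-a\xi,\qquad a=A/v.$$
Then $\langle\dot e_0,\xi\rangle=-1$ and $\langle\dot e_0,e_0\rangle=0$. With $u=\frac12\langle\dot e_0,\dot e_0\rangle$, the vector $e_\infty=-\dot e_0-u\xi$ is null, is orthogonal to $e_0$, and satisfies $\langle e_\infty,\xi\rangle=1$.

We complete $\xi,e_0,e_\infty$ by orthonormal vectors $e_1,\dots,e_{n-1}$ orthogonal to them. Modulo $\xi$ we have $e_i=Z(\mathbf E_i)$, where $\mathbf E_i$ is an orthonormal basis of $\mathbf N^\perp$. The indices $i,j,k$ run from $1$ to $n-1$, and repeated indices are summed unless stated otherwise. Write
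$$\begin{aligned}\nabla\xi&=\gamma\,\xi+\omega^0e_0+\omega^ie_i,&\nabla e_0&=-\pi_0\,\xi-\omega^0e_\infty+\psi^ie_i,\\ \nabla e_\infty&=-\gamma\,e_\infty+\pi_0e_0+\pi_ie_i,&\nabla e_i&=-\pi_i\,\xi-\omega^ie_\infty-\psi^ie_0+\omega_i^je_j.\end{aligned}\tag{4.1}$$
Here $\omega^0$ is the form (2.1) and $\omega^i=(\mathbf E_i\,|\,dx)/v$. On the fibers of $TM$ we have $\gamma=-dv/v$ and $\psi^i=(\mathbf E_i\,|\,d\mathbf N)$. So $\omega^0,\omega^i,\psi^i,\gamma$ is a coframe on $U$. The field $\Phi$ is dual to $\omega^0$, and $\pi_0(\Phi)=u$.

Let $V_k$ be the field dual to $\psi^k$. Let $D$ be the covariant differential defined by $\omega_i^j$. For a tensor $T$ we write
$$DT=\dot T\,\omega^0+T_{;k}\,\omega^k+T_{,k}\,\psi^k+T'\gamma.$$
The fields $V_k$ are tangent to the spheres on which $x$ and $v$ are fixed. The comma is the Levi-Civita derivative on the unit sphere of directions.

Differentiating (4.1), we get
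$$d\omega^0=\gamma\wedge\omega^0+\psi^i\wedge\omega^i,\qquad D\omega^i=\gamma\wedge\omega^i+\omega^0\wedge\psi^i,\qquad d\gamma=\pi_0\wedge\omega^0+\pi_i\wedge\omega^i,\tag{4.2}$$
$$\begin{aligned}D\psi^i&=\pi_i\wedge\omega^0+\omega^i\wedge\pi_0+W_i,\\ d\pi_0&=\pi_0\wedge\gamma+\psi^i\wedge\pi_i+C_0,\\ D\pi_i&=\pi_i\wedge\gamma+\pi_0\wedge\psi^i+C_i.\end{aligned}\tag{4.3}$$
The forms $W_i=\langle\mathcal Ke_0,e_i\rangle$, $C_0=\langle\mathcal Ke_\infty,e_0\rangle$ and $C_i=\langle\mathcal Ke_\infty,e_i\rangle$ involve only $\omega^0$ and $\omega^k$.

Put $u_i=\pi_i(\Phi)$. From (4.2) we find $L_\Phi\omega^0=-\gamma$ and $L_\Phi\gamma=u\omega^0+u_i\omega^i-\pi_0$. The last form annihilates $\Phi$. Therefore Definition 1 is equivalent to the first of the formulas
$$\pi_0=u\,\omega^0+u_i\omega^i+\kappa\gamma,\qquad\pi_i=\lambda_{ij}\psi^j+s_{ij}\omega^j+u_i\omega^0+\chi_i\gamma,\tag{4.4}$$
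while the second defines $\lambda$, $s$ and $\chi$. Restricting the formulas for $\nabla e_0$ and $\nabla e_i$ to a fiber of $TM$, we get
$$e_i=Z(\mathbf E_i)-a_{,i}\,\xi,\qquad\kappa=a-v\frac{\partial a}{\partial v},\qquad\lambda_{ij}=a_{,ij}+a\,\delta_{ij}.\tag{4.5}$$

Substitute (4.4) into the equation for $d\pi_0$ and contract with $V_k$. This gives
$$u_{,k}=2u_k,\qquad\chi_k=\kappa_{,k},\qquad s_{ki}=u_{i,k}+u\,\delta_{ik}+\kappa\lambda_{ik}.\tag{4.6}$$
Since $2u_{i,k}$ is the Hessian of $u$ on the sphere, the matrix $s$ is symmetric. The coefficient of $\omega^0\wedge\psi^j$ in the equation for $D\pi_i$, together with (4.6), gives
$$\dot\lambda=\lambda^2-\kappa\lambda.\tag{4.7}$$
If $W=0$, the coefficient of $\omega^0\wedge\omega^j$ in the same equation gives
$$u_{i;j}=\dot s_{ij}-(\lambda s)_{ij}-u\lambda_{ij}-c_{ij},\tag{4.8}$$
where $c_{ij}$ is the coefficient of $\omega^0\wedge\omega^j$ in $C_i$.

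By the symmetry of $s$ we have $d\gamma=\lambda_{ij}\psi^j\wedge\omega^i+\gamma\wedge(\kappa\omega^0+\chi_i\omega^i)$. Differentiating this and dropping the terms that contain $\gamma$ or some $\psi^k$, we obtain
$$\lambda_{ij}\,(s_{jk}\,\omega^k\wedge\omega^0+W_j)\wedge\omega^i=0.\tag{4.9}$$
The terms without $\omega^0$ give
$$\sum_{\text{cyclic in }\mathbf b,\mathbf c,\mathbf d}W(\mathbf b,\mathbf c,\mathbf N,\lambda\mathbf d)=0\qquad\text{for }\mathbf b,\mathbf c,\mathbf d\perp\mathbf N.\tag{4.10}$$
If $W=0$, then (4.9) reduces to $\lambda s=s\lambda$.

## 5. Force fields in general position.

General position will be a condition on the jet of $A|_{T_xM}$ at $\mathbf v$, which we call the *velocity jet*. By (4.5), it determines the jets of $a$ and $\kappa$ on the sphere of directions, and these two jets can be prescribed independently. Our first requirement is open and dense among 3-jets.

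**(G)** The eigenvalues $\lambda_i$ of $\lambda$ are distinct. If $n\ge4$, then in a suitably numbered eigenframe $\lambda_{12,k}\ne0$ for $k=3,\dots,n-1$. If $n=3$, then $\lambda_1\lambda_2\lambda_{12,1}\lambda_{12,2}\ne0$ in an eigenframe.

The other requirements come from a dimension count. Consider a quasilinear system on the sphere with as many equations as unknowns. Call it *nondegenerate* at a point if the determinant of its principal symbol there is a nonzero polynomial. Then there is a noncharacteristic hyperplane. By differentiating the equations, the $r$-jet of a solution is expressed through the jets of the coefficients and $O(r^{n-2})$ Cauchy data. The $r$-jets of one function form a space of dimension $\binom{r+n-1}{n-1}$, which grows faster.

Below we meet four exceptional cases (E1)–(E4). In each of them $a$ or $\kappa$ is an unknown in a nondegenerate system. The system is semialgebraic in the jets and in finitely many constants, which we treat as free parameters.

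The finite jets that satisfy such a system, its prolongations and the nondegeneracy condition form a semialgebraic set. By the Tarski–Seidenberg theorem [11], its projection to the velocity jets is semialgebraic. By the count above, the projection has positive codimension when the order is large, so its closure is nowhere dense. These sets are $O(n)$-invariant and depend only on $n$.

**Definition 3.** Fix such an order. Let $\mathcal G_n$ be the open dense set of velocity jets that satisfy (G) and lie outside the closures of the exceptional sets. A field is *in general position* at a point if its velocity jet there belongs to $\mathcal G_n$.

Assume that $\mathbf F$ is in general position throughout $U$. We shrink $U$ when necessary.

**(E1)** Let $n\ge4$ and $W(x)\ne0$. Suppose that for an open set of directions $\mathbf N$ the relation (4.10) holds for every symmetric $\lambda$. Taking for $\lambda$ the projection onto $\mathbf d$, we find that $W(\mathbf b,\mathbf c,\mathbf N,\mathbf d)=0$ for orthonormal $\mathbf b,\mathbf c,\mathbf N,\mathbf d$. By analyticity this holds for all orthonormal quadruples, and then $W(x)=0$ by Schouten's criterion [12], a contradiction.

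So at some point of $U$ over $x$, one of the relations (4.10) is a nondegenerate second order equation for $a$. Its parameters are $W(x)$ and three constant vectors whose projections to $\mathbf N^\perp$ are $\mathbf b,\mathbf c,\mathbf d$. This is excluded by Definition 3.

Thus $\mathcal K=0$ if $n\ge4$. For $n=3$ the Weyl tensor always vanishes. In both cases $\lambda s=s\lambda$, and from now on we use a common eigenframe of $\lambda$ and $s$, with no summation over the indices of eigenvalues.

Differentiating $\lambda s=s\lambda$ along $V_k$, we get
$$s_{ij,k}=\frac{s_i-s_j}{\lambda_i-\lambda_j}\,\lambda_{ij,k}\qquad(i\ne j).$$
For pairwise distinct indices, the third covariant derivatives of a function on the round sphere are symmetric. By (4.5) and (4.6), so are $\lambda_{ij,k}$ and $s_{ij,k}$. For $n\ge4$, condition (G) now shows that all points $(\lambda_k,s_k)$ lie on one line. For $n=3$ there are only two points. Therefore
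$$s_{ij}=\alpha\lambda_{ij}+\beta\,\delta_{ij}.\tag{5.1}$$

Put $\rho=\alpha-\kappa$ and $\mu=\alpha^2+\beta+u-\dot\alpha$. Then (4.6)–(4.8) become
$$u_{i,j}=\rho\lambda_{ij}+(\beta-u)\delta_{ij},\qquad u_{i;j}=(\alpha\rho-\mu)\lambda_{ij}+\dot\beta\,\delta_{ij}-c_{ij}.\tag{5.2}$$
We introduce the vector
$$\zeta=\rho\,e_\infty+(\beta-u)\,e_0-u_ie_i+(\dot\beta-\rho\beta)\,\xi\tag{5.3}$$
and expand $\nabla\zeta=\varepsilon\,e_\infty+\varepsilon_0e_0+\varepsilon_ie_i+\varepsilon_\infty\xi$. By (4.1) and (5.2),
$$\begin{aligned}\varepsilon&=d\rho-\rho\gamma-(\beta-u)\omega^0+u_i\omega^i,\\ \varepsilon_i&=(\mu\lambda_{ij}+c_{ij})\,\omega^j+p_i\omega^0+q_i\gamma\end{aligned}\tag{5.4}$$
with some functions $p_i,q_i$. The $e_i$-component of $\nabla^2\zeta=\mathcal K\zeta$ is
$$D\varepsilon_i=\varepsilon\wedge\pi_i+\varepsilon_0\wedge\psi^i+\varepsilon_\infty\wedge\omega^i+\rho\,C_i.\tag{5.5}$$
Contract it with $V_k$, where $k\ne i$. With no summation over $i$ and $k$, the result is
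$$\begin{aligned}\sum_j(\mu\lambda_{ij}+c_{ij})_{,k}\,\omega^j&+(p_i+\lambda_kq_i)\,\omega^k+(p_{i,k}-c_{ik})\,\omega^0+q_{i,k}\,\gamma\\&=\rho_{,k}\,\pi_i+\varepsilon_0(V_k)\,\psi^i+\varepsilon_\infty(V_k)\,\omega^i.\end{aligned}$$

For $n\ge4$ we have $c_{ij}=0$. For $n=3$, in an oriented frame with $\mathbf E_0=\mathbf N$,
$$C_i=\mathcal Y_{i0}\,\omega^1\wedge\omega^2+\mathcal Y_{i1}\,\omega^2\wedge\omega^0+\mathcal Y_{i2}\,\omega^0\wedge\omega^1,$$
where $\mathcal Y$ is a nonzero constant times $v^3$ times the Cotton–York tensor. It is symmetric, trace free and independent of $\mathbf N$. Hence $c_{12}=-\mathcal Y_{11}$, $c_{21}=\mathcal Y_{22}$ and $c_{12,2}=c_{21,1}=0$.

In both cases, comparing coefficients for $j,k\ne i$ gives
$$\varepsilon_0(V_k)=-\lambda_i\rho_{,k},\tag{5.6}$$
$$\mu\lambda_{ij,k}+(p_i+\lambda_kq_i)\,\delta_{jk}=0,\tag{5.7}$$
$$p_{i,k}=c_{ik}+u_i\rho_{,k},\qquad q_{i,k}=\kappa_{,i}\,\rho_{,k}.\tag{5.8}$$
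Our aim is to derive from these relations that
$$\mathcal K=0,\qquad\mu=p_i=q_i=\rho_{,k}=0.\tag{5.9}$$

Let $n\ge4$. Equation (5.7) with $(i,j,k)=(1,2,3)$ gives $\mu=0$. Then $p_i+\lambda_kq_i=0$ for two different eigenvalues $\lambda_k$, so $p_i=q_i=0$. Likewise (5.6) holds for two different $\lambda_i$, so $\rho_{,k}=0$. This proves (5.9). Once $\mathcal K=0$ was known, only (G) was used.

Let $n=3$. We exclude three cases in turn, each time working on one sphere.

**(E2)** Suppose that $(\rho_{,1},\rho_{,2})\ne0$ at some point. By (4.6) and (5.2),
$$u_{,12}=0,\qquad u_i=\tfrac12u_{,i},\qquad\rho=\frac{u_{,11}-u_{,22}}{2(\lambda_1-\lambda_2)}.$$
By (5.7),
$$p_1=-\lambda_2q_1-\mu\lambda_{12,2},\qquad p_2=-\lambda_1q_2-\mu\lambda_{12,1}.$$
After these substitutions, (5.8) is a system of four first order equations for $q_1,q_2,\mu,\kappa$, with coefficients depending on $a$, $u$ and $\mathcal Y$. The determinant of its symbol at a covector $\tau$ is
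$$\pm\tau_1\tau_2\,\bigl(\lambda_1\lambda_{12,2}\,\rho_{,1}\,\tau_2^2-\lambda_2\lambda_{12,1}\,\rho_{,2}\,\tau_1^2\bigr).$$
It is a nonzero polynomial by (G).

Fix the $(r+3)$-jet of $a$. The equation $u_{,12}=0$ is nondegenerate, so the $(r+2)$-jet of $u$ depends on $O(r)$ numbers. Then so does the $r$-jet of $\kappa$. This is excluded by Definition 3.

Thus $\rho_{,k}=0$ on $U$. By (5.4) and (5.6), the derivatives of $\zeta$ along $V_k$ are multiples of $\xi$. So $\zeta=\zeta^*+\nu\xi$, where $\zeta^*$ depends only on $x$ and $v$. We can write $\nabla\zeta^*=\mathcal M(\nabla\xi)$, where the linear map $\mathcal M:\xi^\perp\to\mathcal T_x$ is constant on each sphere. Comparison with (5.4) gives
$$\mu\lambda_{ij}-\nu\delta_{ij}=Q_{ij}:=\langle\mathcal Me_j,e_i\rangle-c_{ij},\qquad p_i=\langle\mathcal Me_0,e_i\rangle,\qquad q_i=\langle\mathcal M\xi,e_i\rangle.$$
By (4.5), the tensors $Q$, $p$ and $q$ are expressed through the 1-jet of $a$ and the constants $\mathcal M$ and $\mathcal Y$.

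**(E3)** Suppose that $\mu\ne0$ at some point. Then $Q$ is symmetric and not scalar there. The relation $\lambda Q=Q\lambda$ gives a nondegenerate second order equation for $a$, which is excluded. So $\mu=0$ on $U$.

**(E4)** Suppose that $q\ne0$ at some point. From (5.7) with $\mu=0$ we get
$$(p\,|\,q)+|q|^2\operatorname{tr}\lambda-(\lambda q\,|\,q)=0.$$
This is a second order equation for $a$ with the nonzero symbol $|q|^2|\tau|^2-(q\,|\,\tau)^2$, and it is also excluded.

So $q=0$ on $U$, and $p=0$ by (5.7). Now (5.8) gives $\mathcal Y_{11}=\mathcal Y_{22}=0$. Since $\mathcal Y$ is trace free, $\mathcal Y(\mathbf N,\mathbf N)=0$ for an open set of directions. Hence $\mathcal Y=0$ and $\mathcal K=0$. This proves (5.9) for $n=3$.

## 6. The solution in general position.

By (5.9), the metric is conformally flat and we may take $X$ to be a cone immersion. Also $\varepsilon_i=0$, so (5.5) reads
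$$\varepsilon\wedge\pi_i+\varepsilon_0\wedge\psi^i+\varepsilon_\infty\wedge\omega^i=0.$$
We know that $\varepsilon(V_k)=\varepsilon_0(V_k)=0$. Contraction with $V_k$, $k\ne i$, gives $\varepsilon_\infty(V_k)=0$. Contraction with $V_i$ then gives $\lambda_i\varepsilon+\varepsilon_0=0$ for every $i$. Hence $\varepsilon=\varepsilon_0=0$, and then $\varepsilon_\infty=0$. So the vector (5.3) is constant.

Define
$$\sigma=e_0+\alpha\xi,\qquad\eta=e_\infty+\rho\,e_0+m\,\xi,\qquad m=\rho\alpha-\beta.\tag{6.1}$$
These vectors satisfy $\langle\sigma,\sigma\rangle=1$, $\hat\sigma(x)=0$ and (3.4). Using (4.4), $\varepsilon=0$ and $\alpha=\rho+\kappa$, we find
$$\langle\sigma,d\eta\rangle=\pi_0+d\rho+m\,\omega^0-\alpha(\gamma+\rho\,\omega^0)=0.\tag{6.2}$$
So the map $(\sigma,\eta):U\to\mathcal P$ has rank at most $n+1$. On the other hand, the $n+1$ forms
$$\langle d\sigma,\xi\rangle=-\omega^0,\qquad\langle d\eta,\xi\rangle=-\gamma-\rho\,\omega^0,\qquad\langle d\sigma,e_i\rangle=\psi^i+\alpha\omega^i\tag{6.3}$$
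are independent. The rank is therefore exactly $n+1$, and the image is locally a Legendre submanifold $\mathcal L$.

From $\mu=0$ and $\varepsilon=0$ we have $\dot\alpha=\alpha^2+\beta+u$ and $\dot\rho=\beta-u$. Hence
$$\begin{aligned}\dot\sigma&=-e_\infty+\alpha e_0+(\alpha^2+\beta)\,\xi,\\ \dot\eta&=-\rho\,e_\infty+\rho\alpha\,e_0+u_ie_i+\bigl(\alpha(\beta-u+\alpha\rho)-\dot\beta+\rho\beta\bigr)\xi.\end{aligned}$$
Since $f=\alpha+\rho$ and $\langle\zeta,\sigma\rangle=\beta-u+\alpha\rho$, these are the equations (3.2). So $K$ is tangent to $\mathcal L$, and $H=c$ on $\mathcal L$ for some constant $c$. The field $\Phi$ coincides with the field of Section 3, and $\mathbf F$ is given by (3.5).

It remains to show that $\mathbf F$ determines $\zeta$ and $c$. Take any representation of $\mathbf F$ as in Theorem 1, and let $\alpha$ now denote the function of Section 3. Then $\sigma=e_0+\alpha\xi$ and
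$$\eta=f\sigma-\dot\sigma=e_\infty+\rho\,e_0+m\xi,$$
with $\rho=\langle\zeta,\xi\rangle$ and some function $m$.

The kernel of $d(\sigma,\eta)$ has dimension at least $n-1$, so it is the common kernel of the forms (6.3). On it the forms $\langle d\eta,e_i\rangle=\pi_i+\rho\psi^i+m\omega^i$ vanish. This means that $s-\alpha\lambda$ is scalar. As $\lambda$ is not scalar, $\alpha$ is the function from (5.1).

The coefficient of $\gamma$ in (6.2) now gives $\langle\zeta,\xi\rangle=\alpha-\kappa$. Since $\xi$ runs over an open part of the cone, this determines $\zeta$. Then $\sigma$, $\eta$ and $c$ are determined as well.

Together with Theorems 1 and 2, this proves our main result.

**Theorem 3.** *Let $M$ be a Riemannian manifold of dimension $n\ge3$, and let $\mathbf v_0\in T_{x_0}M$ be nonzero.*

1. *A weakly normal field in general position at $(x_0,\mathbf v_0)$ exists if and only if the metric is conformally flat near $x_0$.*
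2. *In that case fix a cone immersion. Near $(x_0,\mathbf v_0)$ every such field is given by (3.5). The germs of these fields correspond bijectively to the triples $(A_0,\zeta,c)$. Here $\zeta\in\mathbb R^{n+1,1}$, $c\in\mathbb R$, and $A_0=A|_{T_{x_0}M}$ is any germ of a function at $\mathbf v_0$ whose jet lies in the open dense set $\mathcal G_n$.*
3. *If $n\ge4$ and the metric is conformally flat, for example Euclidean, then statement 2 holds with $\mathcal G_n$ replaced by the explicit third order condition (G).*

Some hypothesis of general position is necessary, since the fields (1.2), for which $\lambda$ is scalar, exist for every metric. The theorem does not classify the solutions whose velocity jets are everywhere exceptional. Also, apart from (G), we have not written the conditions defining $\mathcal G_n$ as explicit inequalities.

## 7. Some examples.

**Case 1.** A field in the Euclidean plane with $\zeta\ne0$. Let $\hat\zeta$ be the coordinate $x$. Let $\mathcal L$ consist of the pairs of affine functions $\hat\sigma,\hat\eta$ with arbitrary constant terms and with gradients $\mathbf N(\theta)$ and $\phi\mathbf N+\phi'\mathbf N'$, where $\phi=\phi(\theta)$. Then $\vartheta=0$, and Theorem 1 gives
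$$A=v\,\phi(\theta)-x,\qquad\phi^2+\phi'^2=c+2\cos\theta.$$
This can be checked directly. Equation (2.2) reduces to $\phi'(\phi+\phi'')=-\sin\theta$, which is obtained by differentiating the second relation. The field is not of the form (1.2) unless $\phi'$ is a constant multiple of $\sin\theta$.

**Case 2.** Fields with $\zeta=0$. Let $\Gamma$ be any $n$-dimensional submanifold of the quadric $\langle\eta,\eta\rangle=c$. The pairs $(\sigma,\eta)$, where $\sigma$ is a unit spacelike normal to $\Gamma$ at $\eta$, form a Legendre submanifold with $H=c$.

The condition that $Z(\mathbf N)+kX$ be normal to $\Gamma$ is the Lagrange multiplier rule. So no integration is needed, and
$$A(x,\mathbf v)=\operatorname{crit}\,\{(\operatorname{grad}\hat\eta(x)\,|\,\mathbf v):\ \eta\in\Gamma,\ \hat\eta(x)=v\}\tag{7.1}$$
is a solution for any smooth branch of critical points and multipliers. By (3.2), $\eta$ is constant on each trajectory. The trajectory is a geodesic of the metric $g/\hat\eta^2$, which has constant curvature $-c$. In Euclidean space the trajectories are arcs of circles or straight lines.

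**Case 3.** Closed manifolds. Let $M$ be a closed surface, or a closed conformally flat manifold with $n\ge3$. Then $M$ is covered by cone immersions that differ on overlaps by Lorentz transformations. For $n\ge3$ they come from the flat connection on $\mathcal T$. For $n=2$, uniformization gives $g=e^{2\varphi}g_0$ with $g_0$ of constant curvature. We take $X=e^\varphi X_0$, where $X_0$ realizes $g_0$ locally as a hyperplane section of the cone.

Thus the function $\Delta(x,y)=-2\langle X(x),X(y)\rangle$ is well defined near the diagonal of $M\times M$. It equals the squared distance up to terms of third order.

For a positive function $b$ on $M$, let $\Gamma$ be formed by the null vectors $\eta=-2b(y)X(y)$. Then $\hat\eta(x)=b(y)\Delta(x,y)$. Consider
$$\Sigma_{x,v}=\{\,b(y)\operatorname{grad}_x\Delta(x,y):\ b(y)\Delta(x,y)=v,\ y\text{ near }x\,\}\subset T_xM.$$
Put $y=\exp_x(-\sqrt v\,\mathbf r)$. The constraint divided by $v$ and the vector divided by $\sqrt v$ are smooth in $(x,\mathbf r,\sqrt v)$. At $v=0$ they become $b(x)|\mathbf r|^2=1$ and $2b(x)\mathbf r$.

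So for $v$ below some $v_1$, the set $\Sigma_{x,v}$ is a closed hypersurface of positive curvature. The bound $v_1$ is uniform in $x$ and locally uniform in $b$. The support point with outer normal $\mathbf N$ and its multiplier depend smoothly on $(x,\mathbf v)$. By (7.1),
$$A(x,\mathbf v)=\max_{\mathbf p\in\Sigma_{x,v}}(\mathbf p\,|\,\mathbf v)=2\sqrt{b(x)}\;v^{3/2}+O(v^2)\tag{7.2}$$
is a solution for $0<v<v_1$. Different functions $b$ give different solutions. Multiplying $b$ by a constant multiplies $v_1$ by the same constant.

For the fields (1.2), the function $A$ is affine on each sphere. Suppose that (7.2) is affine on some sphere, and vary $b$ in a small neighborhood of one point of the corresponding level set of $b\Delta$. By the multiplier rule,
$$\delta A=v\langle\sigma,\delta\eta\rangle=vf\,\delta b/b.$$
Here $f\ne0$, because $\eta$ is a null vector and $\sigma$ is a non-null vector of the Lorentzian normal plane of $\Gamma$. So $A$ changes, but only on a small part of the sphere, and it ceases to be affine. We arrive at the following theorem.

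**Theorem 4.** *Let $M$ be any closed Riemannian surface, or any closed conformally flat manifold of dimension $n\ge3$, and let $v_1>0$. For all $b$ in a nonempty open subset of $C^\infty(M)$, formula (7.2) defines pairwise distinct weakly normal fields on the whole domain $0<|\mathbf v|<v_1$ of $TM$ that are not of the form (1.2). For $n=2$ these systems accept the normal shift in that domain.*
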